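# A short proof of the Bubble-Flip theorem for prefix normal words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cicalese, Lipták and Rossi proved that their Bubble-Flip algorithm lists the prefix normal words of length $n$ in lexicographic order with $O(n)$ worst-case delay. We give a short, self-contained proof. When a word is recorded by the positions of its 1s, the algorithm becomes the preorder traversal of a tree whose branching is given by one formula. The same formula gives short proofs of their Gray code and periodicity theorems. It also yields constant worst-case delay for the Gray code, where the best previous bound for generating these words was $O(\log^2 n)$ amortized time per word.

## 1. The theorem and its background

A binary word is *prefix normal* if no factor contains more 1s than the prefix of the same length [6]. Fix $n\ge 2$ and number the positions $0,\dots,n-1$. For a prefix normal word $w\neq 0^n$ of length $n$:

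- $\mathrm{bubble}(w)$ moves the last 1 one place to the right. It exists if $w$ ends in 0.
- $\mathrm{flip}(w)$ puts a 1 in the leftmost position after the last 1 for which the result is prefix normal. It exists if there is such a position.

The algorithm of [5] is the following.

```
Bubble-Flip:  visit 0^n;  visit 1 0^(n-1);  G(11 0^(n-2))

G(w):   if bubble(w) exists then G(bubble(w))
        visit w
        if flip(w) exists then G(flip(w))
```

We use the usual RAM model with $O(\log n)$-bit cells. The current word is kept in an array, and a visit takes one step. The *delay* is the time between successive visits.

**Theorem 1** ([5, Theorem 1]). *Bubble-Flip visits exactly the prefix normal words of length $n$, once each, in lexicographic order and with worst-case delay $O(n)$.*

### Previous work

The only earlier proof of Theorem 1 that I know is the original one. It compares the numbers of 1s in prefixes and suffixes, and it uses facts from [4] together with six lemmas. These lemmas give:

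1. a description of the flips that fail;
2. an expression for the first valid flip in terms of runs of 0s;
3. a scan that computes this expression;
4. closure of the language under the two operations;
5. a three-part decomposition of certain auxiliary sets of words;
6. the order and the delay, the latter by a case analysis of successors.

The other known generators have only amortized bounds. Burcsi et al. [3] obtained $O(n)$ time per word. The letter-by-letter generator of [2, §3] also has an $O(n)$ bound, and the main algorithm of [2] achieves $O(\log^2 n)$. Both analyses in [2] invoke the Balister–Gerke theorem [1] that there are $2^{n-\Theta(\log^2 n)}$ prefix normal words. Sawada, Williams and Wong [9] give a Gray code with at most two bit changes per step, in $O(n^{1.864})$ amortized time per word.

### What is new

Section 2 is a complete proof of Theorem 1 from the definitions. It starts from a known characterization of prefix normality ([6, Proposition 1], [4, §3.1]), which we reprove in three sentences. The new step is to read off from it that the valid positions for the next 1 form an interval with an explicit left endpoint. This replaces lemmas 1–4 above. It also shows that Bubble-Flip is an ordinary preorder traversal, so the auxiliary sets and the case analysis are not needed.

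Sections 3 and 4 give further consequences and are not used for Theorem 1. The constant-time bounds of Section 3 are, to my knowledge, new.

## 2. Proof of Theorem 1

A nonzero prefix normal word begins with 1. Identify a word beginning with 1 with the sequence of positions of its 1s,
$$A=(a_0,\dots,a_k),\qquad 0=a_0<a_1<\dots<a_k<n .$$
Write $(A,t)$ for $A$ with the term $t$ appended.

**The tree.** A factor with $j+1$ ones has no more 1s than the prefix of the same length exactly when its length exceeds $a_j$. The shortest factor containing the 1s at $a_i,\dots,a_{i+j}$ has length $a_{i+j}-a_i+1$. Hence $A$ is prefix normal if and only if it is superadditive:
$$a_i+a_j\le a_{i+j}\qquad\text{whenever } i+j\le k. \tag{1}$$

Deleting the last term preserves (1). Appending a term $a_{k+1}=t>a_k$ adds only the inequalities with $i+j=k+1$. These say that $t\ge\mu(A)$, where
$$\mu(A)=\max_{1\le i\le k}\,(a_i+a_{k+1-i}), \tag{2}$$
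and $\mu(A)=1$ if $k=0$. Note that $\mu(A)>a_k$. So the nonzero prefix normal words form a tree $T$ with root $(0)=10^{n-1}$, in which the children of $A$ are, in order,
$$(A,n-1),\ (A,n-2),\ \dots,\ (A,\mu(A)).$$
There are no children if $\mu(A)\ge n$.

**The traversal.** In $T$, flip moves to the last child and bubble moves to the preceding sibling. Let $V(A)$ denote the last two lines of $G(A)$. Unrolling the first line shows that $G(A,t)$ executes $V(A,n-1),\dots,V(A,t)$. Therefore $V$ is the procedure

```
V(A):   visit A
        for t = n-1 down to μ(A):  V(A,t)
```

After visiting $0^n$, Bubble-Flip executes $V$ at the root. So it visits each node of $T$ once, in preorder.

**The order.** A node is lexicographically smaller than its proper descendants, which are obtained by turning 0s into 1s. If $t>s$, the words in the subtrees of $(A,t)$ and $(A,s)$ agree before position $s$. At position $s$ the former have 0 and the latter have 1. So preorder is lexicographic order.

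**The delay.** Keep $A$ on a stack beside the word. A call of $G$ changes or appends one term, and its return undoes the change, each in constant time. Every call visits its word before returning, so between two successive visits there is just a run of returns followed by a run of calls. Each run has length less than $n$, because each nested call has its last 1 further to the right. The only other work is at most one evaluation of (2), directly after the earlier visit, and this takes $O(n)$ time. ∎

For example, this is $T$ for $n=5$:

```
10000
 ├─ 10001
 ├─ 10010
 ├─ 10100 ── 10101
 └─ 11000
     ├─ 11001
     ├─ 11010 ── 11011
     └─ 11100
         ├─ 11101
         └─ 11110 ── 11111
```

The binary recursion tree of [5] encodes $T$ by the classical child–sibling correspondence [8, §2.3.2]. The appendix checks that the subroutine printed in [5] for locating the flip also evaluates (2), so the proof covers that implementation too.

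## 3. The Gray code, with constant delay

Theorem 2 of [5] states that moving the visit to the end of $G$ gives a cyclic Gray code with delay $O(n)$. By the unrolling above, the resulting list consists of $0^n$, then the root of $T$, then the other nodes of $T$ in postorder. Call this the *Gray list*.

**Theorem 2.** *Cyclically consecutive words of the Gray list differ in at most three positions. With $O(n)$ initialization time and $O(n^2)$ memory cells:*

- *the Gray list can be generated with $O(1)$ worst-case delay;*
- *the lexicographic list can be generated in $O(1)$ amortized time per word, with $O(n)$ worst-case delay.*

**Proof.** Consider the depth-first walk around $T$. Crossing an edge changes one bit. The first child of any node has its last 1 at position $n-1$, so it is a leaf.

Hence, after a postorder visit, the walk climbs one edge and descends at most two before the next visit: one to the next sibling, and one to that sibling's first child. The list begins $0^n,\ 10^{n-1},\ 10^{n-2}1$, and it ends with $110^{n-2}$, which differs from $0^n$ in two positions. This proves the first assertion. It also shows that the modified $G$ evaluates (2) at most twice between visits, so the delay argument of Section 2 gives the bound of [5].

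For the faster bounds it suffices to perform the walk in $O(1)$ worst-case time per edge. Indeed, successive Gray visits are at most three edges apart, successive preorder visits are at most $n$ edges apart, and the whole walk crosses each edge twice.

For the current node $(a_0,\dots,a_k)$ and $d\ge1$, put
$$\mu_k(d)=\max\{a_i+a_j:\ i+j=k+d,\ \ 1\le i,j\le k\},$$
with $\mu_k(d)=1$ when $d>k$. Then $\mu_k(1)=\mu(A)$. Separating the pair that uses $a_k$ gives
$$\mu_k(d)=\max\{a_k+a_d,\ \mu_{k-1}(d+1)\}\qquad(d\le k). \tag{3}$$
We store these values in a table $M$, computing one on entering a node and one more for each child. Start with $w=10^{n-1}$ and $a_0=0$, and call `Walk(0)`.

```
Fill(k,d):  if d > k then M[k,d] := 1
            else M[k,d] := max(a[k] + a[d], M[k-1,d+1])

Walk(k):    Fill(k,1)
            for t = n-1 down to M[k,1]:
                Fill(k, n-t+1)
                a[k+1] := t;  w[t] := 1;  Walk(k+1);  w[t] := 0
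```

We show by induction on $k$ that every `Fill(k,d)` stores $\mu_k(d)$. For $k=0$ this is clear.

During a call `Walk(k)` with $k\ge1$, the caller's loop variable equals $a_k$. So the caller has correctly filled entries $1,\dots,n-a_k+1$ of row $k-1$, and that row does not change until the call returns. Now `Fill(k,1)` reads entry 2, which is in this range because $a_k\le n-1$. By (3) the loop bound is therefore $\mu(A)$, and so $t>a_k$ throughout the loop. Each later `Fill(k,n-t+1)` needs only entry $n-t+2\le n-a_k+1$, so it too is correct by (3).

Thus `Walk` traverses $T$ with constant work between edge crossings. The table has $n\times n$ entries. It needs no initialization, since every entry is written before it is read. ∎

The $O(n)$ worst-case delay for lexicographic order is optimal when the word is stored one letter per cell. For $n=2s+1$, the consecutive prefix normal words $1^s01^s$ and $1^{s+1}0^s$ differ in $s+1$ positions.

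## 4. The periodicity theorem

Let $w$ be a prefix normal word containing a 1. Form an infinite word $v$ by repeatedly appending $0^s1$, each time with the least $s\ge0$ that preserves prefix normality. Take the shortest nonempty prefix of $w$ with the least proportion of 1s. Let $\iota$ be its length and $\kappa$ its number of 1s.

**Theorem 3** ([5, Theorem 3]). *We have $v=ux^\omega$ for some finite words $u$ and $x$, where $x$ has length $\iota$ and contains $\kappa$ ones.*

**Proof.** Let $a_0<a_1<\cdots$ be the positions of the 1s of $v$, of which $a_0,\dots,a_k$ lie in $w$. By (2),
$$a_j=\max\bigl(\{|w|\}\cup\{a_i+a_{j-i}:0<i<j\}\bigr)\qquad(j>k).$$
A prefix of $w$ with $j$ ones has length at most $j\iota/\kappa$. So $a_j\le j\iota/\kappa$ for $j\le k$, and $|w|\le(k+1)\iota/\kappa$. By induction, $a_j\le j\iota/\kappa$ for all $j$.

The first $\iota$ letters contain only $\kappa$ ones, so $a_\kappa\ge\iota$, and (1) gives $a_{j+\kappa}\ge a_j+\iota$. The nonnegative integers $e_j=j\iota-\kappa a_j$ therefore satisfy $e_{j+\kappa}\le e_j$. They are eventually constant on each residue class modulo $\kappa$. Thus $a_{j+\kappa}=a_j+\iota$ for all large $j$, which is the claim. ∎

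In these coordinates, Theorem 3 is a form of the periodicity of knapsack functions found by Gilmore and Gomory [7].

## Appendix: the published subroutine evaluates (2)

Let $A=(a_0,\dots,a_k)$ be prefix normal. Let $f(\ell)$ and $g(\ell)$ count the 1s in the prefix and the suffix of length $\ell$ of $w_0\cdots w_{a_k}$, so that $g\le f$.

Algorithm 1 of [5] keeps these two counts in a single pass over $\ell=1,\dots,a_k$. It finds the greatest length $z$ of a run of 0s following a prefix with $f(\ell)=g(\ell)$. It skips the updates along such a run, which is harmless because $f$ is constant there and $g$ is nondecreasing and at most $f$. In our numbering it returns $\min(a_k+1+z,\,n)$.

If $k=0$, then $z=0$ and the result is $1=\mu(A)$. Otherwise, for $1\le i\le k$,
$$g(\ell)\ge i\iff \ell\ge a_k-a_{k+1-i}+1,\qquad\qquad f(\ell)\le i\iff \ell\le a_i .$$
So $f(\ell)=g(\ell)=i$ exactly when $\ell$ lies between these two bounds, and then $a_i-\ell$ zeros follow the prefix. Hence
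$$z=\max_{1\le i\le k}\,(a_i+a_{k+1-i}-a_k-1)=\mu(A)-a_k-1 .$$
Empty ranges do not affect this maximum, since they give negative terms and the term $i=1$ is nonnegative. The subroutine therefore returns $\min(\mu(A),n)$, in $O(n)$ time.
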